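\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Idempotent functionals on $G_q$]{Idempotent functionals on $q$-deformations of compact Lie groups and their classification}
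\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen's theorem describes all idempotent measures on a compact abelian group. We solve the corresponding problem for the Drinfeld--Jimbo deformations $G_q$ ($0<q<1$) of all compact connected Lie groups. Every bounded idempotent functional on $C(G_q)$, with no assumption of positivity, centrality or small norm, equals modulo commutators a uniquely determined integer combination of rank one idempotents on quantum subgroups. We determine which combinations occur, and classify the idempotents up to similarity in terms of idempotent matrices of measures on tori. The proof rests on a structure theorem for the convolution algebra $C(G_q)^*$. This theorem also gives the simple modules and the $K$-theory of that algebra, and exponential equidistribution in norm for random walks on $G_q$.
\end{abstract}

\maketitle

\section{Introduction}

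The complex measures on a compact group form a Banach algebra under convolution. The same is true of the space $M(\QG)=C(\QG)^*$ of bounded functionals on a compact quantum group $\QG$, with the product
\[
\mu\star\nu=(\mu\otimes\nu)\circ\Delta,\qquad \mu,\nu\in M(\QG).
\]
One of the basic problems about this algebra is to find all solutions of the equation
\[
\phi\star\phi=\phi .
\]
Positive solutions appear as limits of random walks. General solutions give bounded translation invariant projections on $L^1(\QG)$, so the problem asks which parts of a Fourier series can be cut out without losing integrability.

For a classical compact group, Kawada and It\^o \cite{KI} showed that the idempotent probability measures are the Haar measures of closed subgroups. Without positivity the problem is much harder. For abelian groups it was solved by Cohen \cite{Coh}: an idempotent measure is a finite integer combination of Haar measures of closed subgroups multiplied by characters. Host \cite{Hos} extended this to Fourier--Stieltjes algebras, and Rider \cite{Rid} treated central measures on compact connected groups. In all these results the convolution is commutative. For arbitrary measures on non-abelian groups, Greenleaf \cite{Gre} described the idempotents of norm one, and the general problem is listed as open in the survey \cite{Sal}.

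For quantum groups even the Kawada--It\^o theorem fails in general \cite{Pal,FS}. Franz, Skalski and Tomatsu \cite{FST} proved that it does hold for $U_q(2)$, $SU_q(2)$ and $SO_q(3)$, and listed the idempotent states on these quantum groups. Neufang, Salmi, Skalski and Spronk \cite{NSSS} then extended Greenleaf's theorem, reducing the study of contractive idempotents to that of idempotent states. We know of no earlier description of the idempotents of arbitrary norm, even for $SU_q(2)$.

Here we give such a description for the deformation $G_q$, $0<q<1$, of an arbitrary compact connected Lie group $G$. Call an idempotent \emph{elementary} if it is supported on a quantum subgroup, acts in one irreducible representation of that subgroup as the projection onto the highest weight line, and vanishes in all the others. Our main result, Theorem \ref{main}, says first that every idempotent $\phi\in M(G_q)$ has the form
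\begin{equation}\label{intro}
\phi=\sum_{k=1}^{a}n_k\,p_k+\sum_{j=1}^{b}(\mu_j\star\nu_j-\nu_j\star\mu_j),
\end{equation}
where the $p_k$ are elementary, $n_k\in\mathbb Z$ and $\mu_j,\nu_j\in M(G_q)$. The first sum is uniquely determined by $\phi$. When $G$ is a torus this is Cohen's theorem, which is an ingredient of our proof. The theorem also characterises, by explicit inequalities between branching multiplicities, the sums $\sum n_kp_k$ which occur. Finally, it classifies the idempotents up to conjugation by invertible functionals. The invariants are similarity classes of idempotent matrices of measures on tori. We do not analyse these classical objects further, and they cannot be avoided, since each of them arises from an idempotent on $G_q$. For $SU_q(2)$ and $SO_q(3)$ the answer is a combinatorial list, see Theorem \ref{su2}.

The reason why the problem can be solved is that convolution on $G_q$ is strongly smoothing. Suppose that $G$ is semisimple, and let $\kappa$ be the largest Coxeter number of its simple factors. We show that the convolution of any $\kappa+1$ functionals which give no mass to proper Levi subgroups is absolutely continuous with respect to the Haar state (Theorem \ref{smooth}). For classical simple groups Ragozin \cite{Rag} proved a result of this kind for continuous central measures; finitely supported measures show that it has no analogue for all measures. As a consequence, $M(G_q)$ is built from matrix algebras over measure algebras of tori and from nilpotent algebras. In particular all its simple modules are finite-dimensional (Theorem \ref{simple}), and its $K$-theory can be computed (Theorem \ref{ktheory}). As a by-product we obtain a version of the Kawada--It\^o theorem with exponential convergence in norm (Theorem \ref{walk}), which contains the classification of \cite{FST} for $0<q<1$. Negative values of $q$ are not considered in this paper.

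The main input from quantum group theory is Soibelman's classification of the irreducible representations of $C(G_q)$ \cite{Soi}, in the refined form obtained by Neshveyev and Tuset \cite{NT}. The idea of combining a smoothing theorem with Cohen's theorem comes from Rider \cite{Rid}. The splitting of the topological invariants of a measure algebra into contributions of simpler subalgebras is modelled on the work of Taylor \cite{Tay} on abelian groups.

The paper is arranged in the following way. Section 2 fixes the notation and states the results we quote. In Section 3 we compute how convolution interacts with the Bruhat decomposition and prove the smoothing theorem. Section 4 describes the structure of the algebra $M(G_q)$, and Section 5 contains the classification of its idempotents. Section 6 deals with random walks and idempotent states. In Section 7 we make the classification explicit for $SU_q(2)$, $SO_q(3)$ and $U_q(2)$, and show by an example on $SU_q(3)$ that the commutators in \eqref{intro} are needed.

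\section{Notation and preliminaries}

Throughout, $0<q<1$. The spectral radius of an element $x$ of a Banach algebra is denoted by $\spr(x)$. Two idempotents are \emph{similar} if they are conjugate by an invertible element. For an algebra $\mathsf A$ we write $[\mathsf A,\mathsf A]$ for the linear span of the commutators; no closure is taken.

\subsection{Measure algebras of compact quantum groups}
We use the terminology of \cite{FST}. Let $\QG$ be a coamenable compact quantum group with Haar state $h$. The counit $\eps$ is the unit of the Banach algebra $M(\QG)$. If $\mathbb H$ is a quantum subgroup of $\QG$, we regard $M(\mathbb H)$ as a closed subalgebra of $M(\QG)$.

For a unitary representation $u\in B(V)\otimes C(\QG)$, with $V$ finite-dimensional, we say that $\mu\in M(\QG)$ \emph{acts in $u$} as the operator $\mu(u)=(\id\otimes\mu)(u)$. The maps $\mu\mapsto\mu(u)$ are homomorphisms, and those with $u$ irreducible separate the points of $M(\QG)$. By the orthogonality relations we may prescribe $\mu(u)$ arbitrarily for finitely many inequivalent irreducible $u$ and require it to be zero for all the others. The closure of the set of such functionals is a two-sided ideal $L^1(\QG)$ of $M(\QG)$.

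For a unital representation $\pi$ of the $C^*$-algebra $C(\QG)$, let $N(\pi)\subset M(\QG)$ be the closed linear span of its coefficients $\langle\pi(\cdot)\xi,\eta\rangle$. The space $L^1(\QG)$ is $N(\pi)$ for the GNS representation $\pi$ of $h$. For closed subspaces $E,F\subset M(\QG)$, let $E\cdot F$ be the closed span of all $\mu\star\nu$ with $\mu\in E$, $\nu\in F$. This product is associative, and
\[
N(\pi)\cdot N(\pi')=N(\pi\star\pi'),\qquad\text{where }\pi\star\pi'=(\pi\otimes\pi')\circ\Delta .
\]
For every non-zero $\pi$ we have
\begin{equation}\label{fell}
L^1(\QG)\cdot N(\pi)=L^1(\QG).
\end{equation}
Indeed, the left hand side is contained in the ideal $L^1(\QG)$, is invariant under the maps $\mu\mapsto\mu(a\,\cdot\,b)$, and contains $h=h\star\mu$, where $\mu$ is any state in $N(\pi)$.

\subsection{The compact quantum group $G_q$}
Let $G$ be a compact connected Lie group with maximal torus $T$. Let $X$ be the character group of $T$, written additively, and let $\alpha_i\in X$, $i\in I$, be the simple roots. The coroots are homomorphisms $\alpha_i^\vee:\TT\to T$. The Weyl group $W$ is generated by the reflections $s_i$, which act by $s_i(t)=t\,\alpha_i^\vee(\alpha_i(t))^{-1}$. We fix an invariant inner product on the Lie algebra of $G$ and put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

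Representations of $G_q$ are finite-dimensional $X$-graded Hilbert spaces with operators $E_i,F_i$ satisfying the Drinfeld--Jimbo relations. Our conventions are those of \cite[Section 2]{NT}. In particular $E_i$ acts on tensor products as $E_i\otimes1+K_i\otimes E_i$, where $K_i$ multiplies a vector of weight $\nu$ by $q^{(\nu,\alpha_i)}$. We can write $G=\tilde G/Z$, with $\tilde G$ the product of a simply connected semisimple group and a torus, and $Z$ a finite central subgroup. Then $C(G_q)$ is the subalgebra of $C(\tilde G_q)$ fixed by the translations by $Z$. The quantum group $G_q$ is coamenable (\cite{Ban}, \cite[Appendix]{FST}) and contains $T$ as a subgroup. The character of $C(G_q)$ given by $t\in T$ is denoted by $\delta_t$.

\subsection{Quantum subgroups of $G_q$}\label{subgroups}
Let $S\subset I$. Denote by $T_S$ the subtorus generated by the images of the $\alpha_i^\vee$, $i\in S$, and write $T_i=T_{\{i\}}$. Let $L_S\supset T$ be the Levi subgroup with simple roots $\alpha_i$, $i\in S$. Its commutator subgroup $G_S$ has maximal torus $T_S$.

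For a closed subgroup $A$ with $T_S\subset A\subset T$, we obtain a quantum subgroup $H_{S,A}$ of $G_q$ by keeping only the action of $A$ and of the operators $E_i,F_i$ with $i\in S$, see \cite[Section 2]{NT}. The two extreme cases are the deformations $H_{S,T}=L_{S,q}$ and $H_{S,T_S}=G_{S,q}$. We write $h_S$ for the Haar state of $G_{S,q}$.

The irreducible representations $u^{S,\nu}$ of $L_{S,q}$, on spaces $V^{S,\nu}$, are labelled by their highest weights
\[
\nu\in X_S^+=\{\nu\in X:\langle\nu,\alpha_i^\vee\rangle\ge0\text{ for } i\in S\}.
\]
Their restrictions to $H_{S,A}$ are irreducible and exhaust the irreducible representations of $H_{S,A}$. Two of these restrictions are equivalent if and only if the highest weights agree on $A$.

Let $Y_S\subset X$ be the character group of $T/T_S$. For $\chi\in Y_S$ the representation $u^{S,\chi}$ is one-dimensional, so it is a group-like unitary in $C(L_{S,q})$, which we denote again by $\chi$. It is central, because $E_i$, $F_i$ and $K_i-1$ vanish on $V^{S,\chi}$ for $i\in S$, so that the flip $V\otimes V^{S,\chi}\to V^{S,\chi}\otimes V$ is always an intertwiner. These unitaries generate a copy of $C(T/T_S)$ in the centre of $C(L_{S,q})$, and $u^{S,\nu+\chi}$ is equivalent to $u^{S,\nu}\chi$.

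\begin{definition}
For $S$ and $A$ as above and $\nu\in X_S^+$, the \emph{elementary idempotent} $p_{S,A,\nu}\in L^1(H_{S,A})\subset M(G_q)$ is the functional which acts in the restriction of $u^{S,\nu}$ as the orthogonal projection onto the highest weight line, and acts as zero in the other irreducible representations of $H_{S,A}$.
\end{definition}

For example, $p_{S,A,0}$ is the Haar state of $H_{S,A}$. We will see in Corollary \ref{states} that $G_q$ has no quantum subgroups other than the $H_{S,A}$.

\subsection{Representation theory of $C(G_q)$}
The algebra $C(SU_q(2))$ has the usual generators $\alpha,\gamma$, with
\[
\Delta(\alpha)=\alpha\otimes\alpha-q\gamma^*\otimes\gamma,\qquad \Delta(\gamma)=\gamma\otimes\alpha+\alpha^*\otimes\gamma,
\]
and $\delta_z(\alpha)=z$, $\delta_z(\gamma)=0$ for $z\in\TT$. It has a representation $\pi$ on $\ell^2(\mathbb Z_+)$ given by
\[
\pi(\alpha)e_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad \pi(\gamma)e_n=-q^ne_n .
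\]
Let $\pi_i$ be the composition of the canonical morphism $C(G_q)\to C(SU_{q_i}(2))$ with this representation, taken for the parameter $q_i$. For $w\in W$ with a reduced expression $s_{i_1}\cdots s_{i_k}$, put $\pi_w=\pi_{i_1}\star\dots\star\pi_{i_k}$, acting on $\mathfrak h_w=\ell^2(\mathbb Z_+)^{\otimes k}$. For $w=1$ this is the counit. Let $\Pi_w:C(G_q)\to B(\mathfrak h_w)\otimes C(T)$ send $a$ to the function $t\mapsto(\pi_w\star\delta_t)(a)$.

\begin{theorem}[\cite{Soi}, {\cite[Theorem 3.1]{NT}}]\label{soib}
Up to equivalence, $\pi_w$ does not depend on the reduced expression. Enumerate $W=\{w_1,\dots,w_m\}$ by non-decreasing length and put $\mathcal I_0=C(G_q)$, $\mathcal I_k=\bigcap_{j\le k}\ker\Pi_{w_j}$. Then $\mathcal I_m=0$, and $\Pi_{w_k}$ induces an isomorphism
\[
\mathcal I_{k-1}/\mathcal I_k\cong K(\mathfrak h_{w_k})\otimes C(T).
\]
\end{theorem}

The sources state this for simply connected semisimple groups. It passes to $\tilde G$ by tensoring with the functions on a torus. It then passes to $G=\tilde G/Z$, because each $\Pi_w$ is $Z$-equivariant and taking fixed points of a finite group preserves exact sequences.

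A non-degenerate representation of $K(\mathfrak h_w)\otimes C(T)$ has the form $\id\otimes\theta$, and a non-degenerate representation of an ideal extends uniquely. We therefore obtain the following consequence, in which representations of $C(T)$ are viewed as representations of $C(G_q)$.

\begin{corollary}\label{cells}
Every representation of $C(G_q)$ is equivalent to $\bigoplus_{w\in W}\pi_w\star\theta_w$, where the $\theta_w$ are representations of $C(T)$, possibly zero. Summands with different $w$ are disjoint. Hence, writing $P_w=N(\pi_w)$, we have
\[
M(G_q)=\bigoplus_{w\in W}\sC_w,\qquad \sC_w=P_w\cdot M(T),
\]
and the projections onto the summands are given by central projections of $C(G_q)^{**}$.
\end{corollary}

\subsection{The Demazure product}
There is an associative product $\circ$ on $W$ such that $w\circ s_i=ws_i$ if $\ell(ws_i)>\ell(w)$, and $w\circ s_i=w$ otherwise. The element $s_{i_1}\circ\dots\circ s_{i_k}$ dominates, in the Bruhat order, the product of any subword of $s_{i_1}\cdots s_{i_k}$ \cite[Lemma 3.4]{KM}. Let $\supp w\subset I$ be the set of letters in a reduced expression for $w$. Then $\supp(v\circ w)=\supp v\cup\supp w$. Let $W_S=\{w:\supp w\subset S\}$, with longest element $w_S$. Finally, let $\kappa$ be the largest Coxeter number of an irreducible component of the root system of $G$, with $\kappa=1$ if $G=T$.

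\begin{lemma}\label{cox}
If $v_1,\dots,v_\kappa\in W$ all have support $S$, then $v_1\circ\dots\circ v_\kappa=w_S$.
\end{lemma}

\begin{proof}
Split $S$ into two parts, each consisting of commuting reflections, and let $c,c'$ be the products of the reflections in the two parts. If the Dynkin diagram of $S$ is connected, with Coxeter number $k$, then $w_S=cc'c\cdots$ with $k$ factors \cite[Chapter V, \S6, Exercise 2]{Bou}. Every component of $S$ has Coxeter number at most $\kappa$. So in general $w_S$ is the product of a subword of the word $cc'c\cdots$ with $\kappa$ factors. A reduced expression for $v_j$ contains a word for $c$ and a word for $c'$ as subwords. Hence $v_1\circ\dots\circ v_\kappa$ dominates $w_S$, and it lies in $W_S$.
\end{proof}

\subsection{Cohen's theorem}
For a measure $\rho$ on a compact abelian group and a character $\chi$, we call $\rho(\chi)=\int\chi\,d\rho$ a Fourier coefficient of $\rho$. The Haar measure of a closed subgroup $A$ is denoted by $h_A$.

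\begin{theorem}[\cite{Coh}]\label{cohen}
A measure on a compact abelian group whose Fourier coefficients are all integers is a finite integer combination of measures $\bar\chi h_A$, with $\chi$ a character and $A$ a closed subgroup.
\end{theorem}

The formulation for integer coefficients follows from the one for idempotents, since the indicator function of each of the finitely many level sets of the Fourier transform is a polynomial in that transform.

\section{Convolution of functionals on $G_q$}

In this section we compute products of the spaces $P_w$. Everything follows from one calculation in rank one. The decomposition in the next lemma is known in a more explicit form, see \cite{Koo,Gro}; we give a short proof of the part we need.

\begin{lemma}\label{rankone}
For $G=SU(2)$, the representation $\pi\star\pi$ is equivalent to $\pi\star\theta$, where $\theta$ is a multiple of the representation of $C(\TT)$ on $L^2(\TT)$.
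\end{lemma}

\begin{proof}
By Corollary \ref{cells}, $\pi\star\pi\cong\theta_0\oplus(\pi\star\theta)$ for some representations $\theta_0,\theta$ of $C(\TT)$. The images of $\alpha$ and $\gamma$ under $\pi\star\pi$ are
\[
a=\pi(\alpha)\otimes\pi(\alpha)-q\,\pi(\gamma)\otimes\pi(\gamma),\qquad
c=\pi(\gamma)\otimes\pi(\alpha)+\pi(\alpha)^*\otimes\pi(\gamma).
\]
For each $R$, the contraction $a$ preserves the span of the vectors $e_m\otimes e_n$ with $m,n\le R$. On this span it is triangular, with diagonal entries $-q^{m+n+1}$. Thus $a^k\to0$ strongly. As $\theta_0(\alpha)$ is unitary, $\theta_0=0$.

It follows that $c$ is equivalent to $\pi(\gamma)\otimes U$, where $U$ is the image under $\theta$ of the identity function on $\TT$. So the restriction of $c$ to $\mathfrak k=\ker(c^*c-1)$ is a unitary equivalent to $-U$. Give $e_m\otimes e_n$ the degree $m-n$. Then $c$ raises the degree by one and $c^*c$ preserves it, so $\mathfrak k$ is a graded subspace. A unitary which raises the degree by one is a multiple of the bilateral shift. Hence so is $U$.
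\end{proof}

We write $P_i=N(\pi_i)$. For a finite positive measure $\rho$ on $T$, let $L^1(\rho)\subset M(T)$ be the space of measures absolutely continuous with respect to $\rho$.

\begin{lemma}\label{rules}
For every $i\in I$ and every finite positive measure $\rho$ on $T$,
\[
L^1(\rho)\cdot P_i=P_i\cdot L^1(s_i\rho),\qquad P_i\cdot P_i=P_i\cdot L^1(T_i).
\]
In particular $M(T)\cdot P_w=P_w\cdot M(T)$ for all $w\in W$.
\end{lemma}

\begin{proof}
For $t\in T$ let $D_t$ be the unitary $e_n\mapsto\alpha_i(t)^ne_n$. We claim that $D_t$ intertwines $\delta_t\star\pi_i$ with $\pi_i\star\delta_{s_i(t)}$. Write $t=t_0\,\alpha_i^\vee(z)$, where $z^2=\alpha_i(t)$ and $\alpha_i(t_0)=1$. Then $s_i(t)=t_0\,\alpha_i^\vee(\bar z)$. The element $t_0$ commutes with $E_i,F_i,K_i$ in every representation of $G_q$, so $\delta_{t_0}\star\pi_i=\pi_i\star\delta_{t_0}$. This reduces the claim to $G=SU(2)$. There $\delta_z\star\pi$ sends $(\alpha,\gamma)$ to $(z\pi(\alpha),\bar z\pi(\gamma))$, and $\pi\star\delta_{\bar z}$ sends it to $(\bar z\pi(\alpha),\bar z\pi(\gamma))$. Conjugation by the unitary $e_n\mapsto z^{2n}e_n$ takes the first pair to the second, as claimed.

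The unitary $D_t$ depends strongly continuously on $t$. Taking the direct integral with respect to $\rho$ gives the first equality. The second is the pull-back of Lemma \ref{rankone} along $C(G_q)\to C(SU_{q_i}(2))$.
\end{proof}

\begin{proposition}\label{words}
Let $v,w\in W$.
\begin{enumerate}
\item $P_w\cdot P_v=P_{w\circ v}\cdot L^1(T')$ for some subtorus $T'$ of $T$.
\item If $\supp v=S$, then $P_{w_S}\cdot P_v=P_{w_S}\cdot L^1(T_S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\ell(ws_i)>\ell(w)$, then $P_w\cdot P_i=P_{ws_i}$. Otherwise $P_w=P_{ws_i}\cdot P_i$, and Lemma \ref{rules} gives $P_w\cdot P_i=P_w\cdot L^1(T_i)$. For subtori $T',T''$ we have $L^1(T')\cdot L^1(T'')=L^1(T'T'')$. Also $T_i\,s_i(T')=T_iT'$, since $s_i(t)\in tT_i$. Therefore
\[
P_w\cdot L^1(T')\cdot P_i=
\begin{cases}
P_{ws_i}\cdot L^1(s_i(T')) & \text{if }\ell(ws_i)>\ell(w),\\
P_w\cdot L^1(T_iT') & \text{otherwise}.
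\end{cases}
\]
Start with $T'=\{1\}$ and apply this to the successive letters of a reduced expression for $v$. This proves (1). In the situation of (2) the second case occurs at every step, and the tori $T_i$, $i\in S$, generate $T_S$.
\end{proof}

The next statement can also be read off from the formula of Reshetikhin and Yakimov for the Haar state \cite{RY}.

\begin{proposition}\label{regular}
For every $S\subset I$ we have $L^1(G_{S,q})=P_{w_S}\cdot L^1(T_S)$.
\end{proposition}

\begin{proof}
Replacing $G$ by $G_S$, we may assume that $S=I$ and $T_S=T$. Apply Corollary \ref{cells} to the GNS representation of $h$, which is separable. It shows that $L^1(G_q)=\sum_wP_w\cdot L^1(\rho_w)$ for some finite positive measures $\rho_w$, not all zero. If $\rho_w\neq0$, then by Lemma \ref{rules} and Proposition \ref{words},
\[
P_w\cdot L^1(\rho_w)\cdot P_{w_I}\cdot L^1(T)=P_{w_I}\cdot L^1(T')\cdot L^1(\rho')\cdot L^1(T)
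\]
for a subtorus $T'$ and a non-zero measure $\rho'$. By \eqref{fell} for the group $T$, the right hand side is $P_{w_I}\cdot L^1(T)$. By \eqref{fell} for $G_q$ we conclude that
\[
L^1(G_q)=L^1(G_q)\cdot P_{w_I}\cdot L^1(T)=P_{w_I}\cdot L^1(T).\qedhere
\]
\end{proof}

From now on we write $\sM=M(G_q)$, and for $S\subset I$ we put
\[
\sM_S=M(L_{S,q}),\qquad \sD_S=\bigoplus_{\supp w=S}\sC_w,\qquad \sJ_S=L^1(G_{S,q})\cdot M(T).
\]
Corollary \ref{cells}, applied to $L_S$, shows that $\sM_S=\bigoplus_{S'\subset S}\sD_{S'}$. Let $r_S:\sM\to\sM_S$ be the projection with kernel $\bigoplus_{S'\not\subset S}\sD_{S'}$. It is given by a central projection of $C(G_q)^{**}$, and $r_S\mu$ is the part of $\mu$ concentrated on $L_{S,q}$. We have $r_Sr_{S'}=r_{S\cap S'}$. The space $\sD_S$ consists of those $\mu\in\sM_S$ for which $r_{S'}\mu=0$ for all $S'\subsetneq S$. By Proposition \ref{regular}, $\sJ_S\subset\sC_{w_S}\subset\sD_S$.

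\begin{theorem}\label{smooth}
Let $v,w\in W$ and $S,S'\subset I$.
\begin{enumerate}
\item $\sC_w\cdot\sC_v\subset\sC_{w\circ v}$ and $\sD_S\cdot\sD_{S'}\subset\sD_{S\cup S'}$. In particular $r_S$ is a unital homomorphism and $\sD_S$ is a closed ideal of $\sM_S$.
\item The convolution of any $\kappa+1$ elements of $\sD_S$ belongs to $\sJ_S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{rules}, $\sC_w\cdot\sC_v=P_w\cdot P_v\cdot M(T)$, so (1) follows from Proposition \ref{words}(1). For (2) we may assume that each factor lies in a single $\sC_v$ with $\supp v=S$. The product of the first $\kappa$ factors then lies in $\sC_{w_S}$ by Lemma \ref{cox}. If $\supp v=S$, Propositions \ref{words}(2) and \ref{regular} give
\[
\sC_{w_S}\cdot\sC_v=P_{w_S}\cdot L^1(T_S)\cdot M(T)=\sJ_S.\qedhere
\]
\end{proof}

\begin{remark}
If $G$ is semisimple, then $\sJ_I=L^1(G_q)$, and (2) is the smoothing property stated in the introduction. The number of factors has the right order. Indeed, let $G$ be simple and let $c$ be a Coxeter element. Since $\ell(w_I)=\kappa\,\ell(c)/2$, a convolution of fewer than $\kappa/2$ states from $\sC_c$ lies in a space $\sC_w$ with $w\ne w_I$, and so is singular with respect to the Haar state.
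\end{remark}

\section{The measure algebra of $G_q$}

For $S\subset I$ put $\sR_S=M(T/T_S)$, a commutative Banach algebra. Choose a set $\Lambda_S\subset X_S^+$ of representatives modulo $Y_S$, with $0\in\Lambda_S$. For $\lambda\in\Lambda_S$ let $n_\lambda=\dim V^{S,\lambda}$. Fix an orthonormal basis of weight vectors in $V^{S,\lambda}$, beginning with a highest weight vector, and identify $u^{S,\lambda+\chi}$ with $u^{S,\lambda}\chi$ for $\chi\in Y_S$.

\begin{definition}
The \emph{symbol} of $\mu\in\sM$ at $(S,\lambda)$ is the matrix of measures $\mu_{S,\lambda}\in M_{n_\lambda}(\sR_S)$ defined by
\[
\mu_{S,\lambda}(f)=(r_S\mu)(u^{S,\lambda}f),\qquad f\in C(T/T_S)\subset C(L_{S,q}).
\]
\end{definition}

The Fourier coefficient of $\mu_{S,\lambda}$ at $\chi$ is $(r_S\mu)(u^{S,\lambda+\chi})$. Hence $\mu\mapsto\mu_{S,\lambda}$ is a bounded unital homomorphism. Let $z_{S,\lambda}\in L^1(G_{S,q})$ be the functional which acts as the identity in the restriction of $u^{S,\lambda}$ and as zero in the other irreducible representations of $G_{S,q}$. Thus $z_{S,0}=h_S$. Put $\sB_{S,\lambda}=z_{S,\lambda}\star\sM_S$, and write $E_{jk}$ for the matrix units.

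\begin{lemma}\label{blocks}
The $z_{S,\lambda}$, $\lambda\in\Lambda_S$, are mutually orthogonal central idempotents of $\sM_S$. The symbol at $(S,\lambda)$ restricts to an isomorphism
\[
\sB_{S,\lambda}\cong M_{n_\lambda}(\sR_S),
\]
which sends $p_{S,A,\lambda+\chi}\in\sB_{S,\lambda}$ to $E_{11}\otimes\bar\chi h_{A/T_S}$. The space $\sJ_S$ is the closure of $\sum_\lambda\sB_{S,\lambda}$; in particular it is an ideal of $\sM_S$.
\end{lemma}

\begin{proof}
The functional $z_{S,\lambda}$ acts in $u^{S,\nu}$ as the identity if $\nu\in\lambda+Y_S$, and as zero otherwise. This proves the first statement, and shows that the symbol is injective on $\sB_{S,\lambda}$.

Let $m_{jk}^\lambda\in L^1(G_{S,q})$ act as $E_{jk}$ in the restriction of $u^{S,\lambda}$ and as zero in the other irreducible representations of $G_{S,q}$. Let $\nu_k$ be the weight of the $k$-th basis vector of $V^{S,\lambda}$. Given $\rho\in\sR_S$, define $\tilde\rho\in M(T)$ by $\tilde\rho(f)=\rho(\mathbb E(\bar\nu_kf))$, where $\mathbb E:C(T)\to C(T/T_S)$ is the averaging over $T_S$. Then $\tilde\rho(\nu_k+\chi)=\rho(\chi)$ for $\chi\in Y_S$. So $m^\lambda_{jk}\star\tilde\rho$ lies in $\sB_{S,\lambda}$ and has the symbol $E_{jk}\otimes\rho$. This proves surjectivity, and also that $\sB_{S,\lambda}\subset\sJ_S$. Conversely, the $m^\lambda_{jk}$ span a dense subspace of $L^1(G_{S,q})$, and $m^\lambda_{jk}\star M(T)\subset\sB_{S,\lambda}$.

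Finally, $p_{S,A,\lambda+\chi}$ acts in $u^{S,\nu}$ as $E_{11}$ if $\nu$ agrees with $\lambda+\chi$ on $A$, and as zero otherwise. This gives the formula for its symbol.
\end{proof}

\begin{theorem}\label{simple}
Up to isomorphism, the simple left $\sM$-modules are the spaces $\mathbb C^{n_\lambda}$ with the actions $\mu\mapsto\omega(\mu_{S,\lambda})$, where $S\subset I$, $\lambda\in\Lambda_S$, and $\omega$ is a character of $\sR_S$ applied entrywise. The spectrum of $\mu\in\sM$ is the set of all eigenvalues of the matrices $\omega(\mu_{S,\lambda})$. In particular, $\mu$ is invertible if and only if all its symbols are invertible.
\end{theorem}

\begin{proof}
The listed modules are simple by Lemma \ref{blocks}. Let $V$ be any simple module. Its annihilator $\mathfrak p$ is a closed prime ideal. Choose $S$ maximal with $\sD_S\not\subset\mathfrak p$. The ideal $\bigoplus_{S'\supset S}\sD_{S'}$ is not contained in $\mathfrak p$. By Theorem \ref{smooth}(1), its product with the ideal $\ker r_S$ lies in $\bigoplus_{S'\supsetneq S}\sD_{S'}\subset\mathfrak p$. Hence $\ker r_S\subset\mathfrak p$, and $V$ is a simple $\sM_S$-module.

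The ideal $\sD_S$ of $\sM_S$ acts non-trivially, so $\sD_SV=V$. By Theorem \ref{smooth}(2), $\sJ_S$ acts non-trivially as well. Since $\mathfrak p$ is closed, so does some $z_{S,\lambda}$, and being a central idempotent it acts as the identity. Thus $V$ is a simple module over $M_{n_\lambda}(\sR_S)$, and such modules come from characters of $\sR_S$.

For the statement on spectra we recall that an element $x$ of a unital ring is invertible if it acts bijectively on every simple left module. Indeed, $x$ then lies in no maximal left ideal, so it has a left inverse, and the same argument applies to that left inverse.
\end{proof}

For a finite set $F\subset\Lambda_S$ write $z_F=\sum_{\lambda\in F}z_{S,\lambda}$. The following lemma says that, apart from finitely many $\lambda$, the symbols at $S$ are controlled by the smaller Levi subgroups.

\begin{lemma}\label{finite}
Let $x\in\sM_S$ and $c>0$, and assume that $\spr(r_{S'}x)<c$ for all $S'\subsetneq S$. Then $\spr((\eps-z_F)\star x)<c$ for some finite $F\subset\Lambda_S$.
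\end{lemma}

\begin{proof}
If $S=\emptyset$, take $F=\{0\}$. Otherwise apply Theorem \ref{simple} to $L_S$. It shows that every simple module of $\sM_S/\sJ_S$ is finite-dimensional and factors through $r_{S'}$ for some $S'\subsetneq S$. So the image of $x$ in $\sM_S/\sJ_S$ has spectral radius less than $c$, and $\|x^{\star n}-y\|<c^n$ for some $n$ and some $y\in\sJ_S$. By Lemma \ref{blocks} we may take $y\in z_F\star\sM_S$ for a finite set $F$. Then the image of $x$ in $\sM_S/(z_F\star\sM_S)\cong(\eps-z_F)\star\sM_S$ has spectral radius less than $c$.
\end{proof}

In the next theorem $K_0$ and $K_1$ are the topological $K$-groups of Banach algebras. We use split exactness, the six-term exact sequence and continuity, for which see \cite{Bla}.

\begin{theorem}\label{ktheory}
The inclusions $\sB_{S,\lambda}\subset\sM$ induce isomorphisms
\[
\bigoplus_{S\subset I}\ \bigoplus_{\lambda\in\Lambda_S}K_j\big(M(T/T_S)\big)\cong K_j\big(M(G_q)\big),\qquad j=0,1.
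\]
\end{theorem}

\begin{proof}
List the subsets $S_1,S_2,\dots$ of $I$ by non-decreasing cardinality. By Theorem \ref{smooth}(1), each $\mathsf N_k=\bigoplus_{l\ge k}\sD_{S_l}$ is a closed ideal of $\sM$, and the extension
\[
0\to\mathsf N_{k+1}\to\mathsf N_k\to\sD_{S_k}\to0
\]
is split by the inclusion of the subalgebra $\sD_{S_k}$. Hence $K_j(\sM)=\bigoplus_SK_j(\sD_S)$. The algebra $\sD_S/\sJ_S$ is nilpotent by Theorem \ref{smooth}(2), so its $K$-groups vanish and $K_j(\sD_S)=K_j(\sJ_S)$. Finally, $\sJ_S$ is the closure of the directed union of the algebras $\bigoplus_{\lambda\in F}\sB_{S,\lambda}$. By continuity $K_j(\sJ_S)=\bigoplus_\lambda K_j(\sB_{S,\lambda})$, and $K_j(\sB_{S,\lambda})\cong K_j(\sR_S)$ by Lemma \ref{blocks}.
\end{proof}

\section{Idempotent functionals on $G_q$ ($0<q<1$)}

We will construct and compare idempotents one Levi subgroup at a time. Three lemmas prepare the proof of the classification.

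\begin{lemma}\label{conj}
Let $\phi,\psi\in\sM_S$ be idempotents with $\phi-\psi\in\sD_S$. Then $\phi_{S,\lambda}$ and $\psi_{S,\lambda}$ are similar for all but finitely many $\lambda\in\Lambda_S$. If they are similar for all $\lambda$, then $\phi=g\star\psi\star g^{-1}$ for some invertible $g\in\eps+\sD_S$.
\end{lemma}

\begin{proof}
Put $v=\phi\star\psi+(\eps-\phi)\star(\eps-\psi)$. Then $\phi\star v=v\star\psi$, and
\[
v-\eps=(2\phi-\eps)\star(\psi-\phi)\in\sD_S .
\]
By Lemma \ref{finite}, applied to $v-\eps$ with $c=1$, there is a finite set $F$ such that $(\eps-z_F)\star v$ is invertible in $(\eps-z_F)\star\sM_S$. For $\lambda\notin F$ the symbol $v_{S,\lambda}$ is therefore invertible, and it conjugates $\psi_{S,\lambda}$ to $\phi_{S,\lambda}$.

Suppose that the symbols are similar for $\lambda\in F$ too. By Lemma \ref{blocks} there are invertible elements $g_\lambda$ of $\sB_{S,\lambda}$ with $\phi\star g_\lambda=g_\lambda\star\psi$. Then $g=(\eps-z_F)\star v+\sum_{\lambda\in F}g_\lambda$ has the required properties.
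\end{proof}

Call a family of functionals $\phi^S\in\sM_S$ \emph{compatible} if $r_{S'}\phi^S=\phi^{S'}$ whenever $S'\subset S$ and both are defined.

\begin{lemma}\label{lift}
Let $S\subset I$. Every compatible family of idempotents $\phi^{S'}$, $S'\subsetneq S$, extends to a compatible family by an idempotent $\phi^S\in\sM_S$. In any such extension, finitely many of the symbols of $\phi^S$ at $(S,\lambda)$ can be replaced by arbitrary idempotent matrices, without changing its other symbols at $S$ or destroying compatibility.
\end{lemma}

\begin{proof}
Let $x$ be the sum, over all $S'\subsetneq S$, of the $\sD_{S'}$-components of the $\phi^{S'}$. By compatibility $r_{S'}x=\phi^{S'}$ for all $S'\subsetneq S$, so $x\star x-x\in\sD_S$. By Lemma \ref{finite} there is a finite set $F$ such that $y=(\eps-z_F)\star x$ satisfies $\spr(y\star y-y)<1/4$. Since $|t^2-t|\ge1/4$ when $\operatorname{Re}t=1/2$, the spectrum of $y$ in $\sM_S$ does not meet this line. Let $f$ be the indicator function of the half-plane $\operatorname{Re}t>1/2$, and define $\phi^S=f(y)$ by holomorphic functional calculus. It is an idempotent. For $S'\subsetneq S$ we have $r_{S'}z_F=0$, so $r_{S'}\phi^S=f(\phi^{S'})=\phi^{S'}$.

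The last statement holds because $\sB_{S,\lambda}\cong M_{n_\lambda}(\sR_S)$ is a direct summand of the algebra $\sM_S$ and is contained in $\sD_S$.
\end{proof}

For $\mu\in\sM$, $S\subset I$ and $\nu\in X_S^+$ put
\[
d_\mu(S,\nu)=\Tr\big((r_S\mu)(u^{S,\nu})\big).
\]
As a function of $\mu$ this vanishes on $[\sM,\sM]$. If $\mu$ is idempotent, it is the rank of $(r_S\mu)(u^{S,\nu})$. For an elementary idempotent $p=p_{S',A,\nu'}$ it is a branching multiplicity:
\begin{equation}\label{branch}
d_p(S,\nu)=
\begin{cases}
\dim\Hom_{H_{S',A}}(V^{S',\nu'},V^{S,\nu}) & \text{if }S'\subset S,\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
These multiplicities are determined by weights, so they are the same as for the classical groups. Let $\sZ\subset\sM$ be the additive group generated by the elementary idempotents.

\begin{lemma}\label{triang}
Let $x\in\sZ$ and $S\subset I$, and assume that $d_x(S',\cdot)=0$ for all $S'\subsetneq S$. Then $r_Sx\in z_F\star\sM_S$ for some finite $F\subset\Lambda_S$. If also $d_x(S,\cdot)=0$, then $r_Sx=0$.
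\end{lemma}

\begin{proof}
By Lemma \ref{blocks}, $x$ is a finite sum of elements $x^{S',\lambda}\in\sB_{S',\lambda}\subset\sD_{S'}$ whose symbols at $(S',\lambda)$ have the form $E_{11}\otimes\rho^{S',\lambda}$. We use induction on $|S|$. By the induction hypothesis $r_{S'}x=0$ for all $S'\subsetneq S$. So $r_Sx$ is the $\sD_S$-component of $x$, that is, the finite sum $\sum_\lambda x^{S,\lambda}$. Moreover $d_x(S,\lambda+\chi)=\rho^{S,\lambda}(\chi)$ for $\chi\in Y_S$. If all these numbers vanish, then so do all $\rho^{S,\lambda}$.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and let $0<q<1$. The idempotents of $\sM=M(G_q)$ are described as follows.
\begin{enumerate}
\item For every idempotent $\phi\in\sM$ there is a unique $x\in\sZ$ such that $\phi-x\in[\sM,\sM]$.
\item An element $x\in\sZ$ arises in this way from an idempotent if and only if
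\[
0\le d_x(S,\nu)\le\dim V^{S,\nu}\qquad\text{for all }S\subset I,\ \nu\in X_S^+ .
\]
\item Two idempotents $\phi,\psi\in\sM$ are similar if and only if $\phi_{S,\lambda}$ and $\psi_{S,\lambda}$ are similar in $M_{n_\lambda}(M(T/T_S))$ for all $S\subset I$ and $\lambda\in\Lambda_S$.
\item Fix $S\subset I$ and an idempotent $\phi$. If an idempotent $\psi$ has symbols similar to those of $\phi$ at all proper subsets of $S$, then $\psi_{S,\lambda}$ is similar to $\phi_{S,\lambda}$ for all but finitely many $\lambda$. Conversely, let $Q_\lambda\in M_{n_\lambda}(M(T/T_S))$, $\lambda\in\Lambda_S$, be idempotents equal to $\phi_{S,\lambda}$ for all but finitely many $\lambda$. Then there is an idempotent $\psi\in\sM$ with $\psi_{S,\lambda}=Q_\lambda$ for all $\lambda$, and with $r_{S'}\psi=r_{S'}\phi$ whenever $S'\not\supset S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Taking the sum of the diagonal entries of an idempotent matrix defines a homomorphism $K_0(\sM)\to\sM/[\sM,\sM]$, which sends the class of $\phi$ to the coset of $\phi$. By Theorem \ref{ktheory}, the class of $\phi$ is a finite integer combination of classes of idempotent matrices over the algebras $\sB_{S,\lambda}$. It therefore suffices to show that for such a matrix $Q$ the sum of the diagonal entries lies in $\sZ+[\sM,\sM]$.

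Identify $\sB_{S,\lambda}$ with $M_{n_\lambda}(\sR_S)$, so that $Q$ becomes an idempotent matrix over $\sR_S$. Let $\rho\in\sR_S$ be its trace. Modulo commutators of $\sB_{S,\lambda}$, the sum in question equals $E_{11}\otimes\rho$. Each Fourier coefficient of $\rho$ is the trace of a complex idempotent matrix, hence an integer. By Theorem \ref{cohen}, $\rho$ is an integer combination of measures $\bar\chi h_{A/T_S}$. By Lemma \ref{blocks}, $E_{11}\otimes\rho$ is then an integer combination of elementary idempotents. This proves existence.

If $x\in\sZ\cap[\sM,\sM]$, then $d_x=0$, and Lemma \ref{triang} with $S=I$ gives $x=0$. This proves uniqueness.

(2) The inequalities are necessary, because $d_x=d_\phi$ is a rank. Assume that they hold. By induction on $|S|$ we construct a compatible family of idempotents $\phi^S$ such that $d_{\phi^S}(S,\cdot)=d_x(S,\cdot)$.

Suppose that this has been done for the proper subsets of $S$. Let $\psi\in\sM_S$ be an extension given by Lemma \ref{lift}, and let $y\in\sZ$ be the element associated with $\psi$ by (1). Then $d_{y-x}(S',\cdot)=0$ for all $S'\subsetneq S$. By Lemma \ref{triang} there is a finite set $F\subset\Lambda_S$ such that $d_\psi(S,\nu)=d_x(S,\nu)$ for all $\nu\notin F+Y_S$.

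Let $\lambda\in F$ and $n=n_\lambda$. The measure $\rho=\Tr(x_{S,\lambda})\in\sR_S$ has the Fourier coefficients $d_x(S,\lambda+\chi)$, which lie in $\{0,\dots,n\}$. For $j=1,\dots,n$ choose a polynomial $f_j$ which equals $0$ on $\{0,\dots,j-1\}$ and $1$ on $\{j,\dots,n\}$. The diagonal matrix with entries $f_1(\rho),\dots,f_n(\rho)$ is an idempotent in $M_n(\sR_S)$ with trace $\rho$. Replacing $\psi_{S,\lambda}$ by this matrix for each $\lambda\in F$, as Lemma \ref{lift} allows, we obtain $\phi^S$.

The idempotent $\phi=\phi^I$ satisfies $d_\phi=d_x$. By Lemma \ref{triang}, the element of $\sZ$ associated with it is $x$.

(3) Similar idempotents have similar symbols, since the symbol maps are unital homomorphisms. For the converse, list the subsets $S_1,S_2,\dots$ of $I$ by non-decreasing cardinality. Suppose that, after conjugating $\psi$, we have achieved $r_{S_l}\psi=r_{S_l}\phi$ for all $l<k$. Put $S=S_k$. Then $r_S\phi-r_S\psi\in\sD_S$, and the symbols of $\phi$ and $\psi$ are still similar. By Lemma \ref{conj}, some invertible $g\in\eps+\sD_S$ conjugates $r_S\psi$ to $r_S\phi$. We have $r_Sg=g$, and $r_{S_l}g=\eps$ for $l<k$, because $S\not\subset S_l$. So after conjugating $\psi$ by $g$ we have $r_{S_l}\psi=r_{S_l}\phi$ for all $l\le k$. The last step gives $\psi=\phi$.

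(4) Run the induction of (3) through the proper subsets of $S$ only. It conjugates $\psi$ so that $r_S\phi-r_S\psi\in\sD_S$, and the first statement follows from Lemma \ref{conj}.

For the converse put $\psi^{S'}=r_{S'}\phi$ for $S'\not\supset S$, and let $\psi^S$ be obtained from $r_S\phi$ by replacing its symbols at $S$ with the $Q_\lambda$. This is a compatible family of idempotents. Extend it by Lemma \ref{lift} to the sets $S'\supsetneq S$, in order of increasing cardinality, and take $\psi=\psi^I$.
\end{proof}

\begin{remark}
Parts (3) and (4) give a recursive parametrisation of the similarity classes. One first chooses an idempotent measure on $T$. At each larger set $S$, the earlier choices determine all but finitely many of the classes of the symbols, and finitely many can be chosen freely. Parts (1) and (2) determine the possible ranks. A function $d(S,\nu)$ is the rank function of a bounded idempotent if and only if it satisfies $0\le d(S,\nu)\le\dim V^{S,\nu}$ and is a finite integer combination of the functions \eqref{branch}.
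\end{remark}

\section{Random walks and idempotent states on $G_q$}

We now apply the results of Section 4 to states. We need one standard fact about highest weight modules.

\begin{lemma}\label{cartan}
Let $\lambda\in X_I^+$, $0\ne v\in V^{I,\lambda}$ and $n\ge1$. Then $v^{\otimes n}$ has a non-zero component in the submodule $V^{I,n\lambda}$ of $(V^{I,\lambda})^{\otimes n}$.
\end{lemma}

\begin{proof}
Choose a translation invariant total order on $X$, and let $v'$ be the non-zero weight component of $v$ with the largest weight. Then $v'^{\otimes n}$ is a weight component of $v^{\otimes n}$. So we may assume that $v$ is a weight vector. If it is not a highest weight vector, choose $i$ with $E_iv\ne0$, and let $a$ be maximal with $E_i^av\neq0$. The coproduct formula shows that $E_i^{na}(v^{\otimes n})$ is a positive multiple of $(E_i^av)^{\otimes n}$. Repeating this step, we find that the submodule generated by $v^{\otimes n}$ contains the highest weight vector of weight $n\lambda$.
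\end{proof}

Since $\sM_S\cap\sM_{S'}=\sM_{S\cap S'}$, every functional lies in a smallest $\sM_S$.

\begin{theorem}\label{walk}
Let $\mu$ be a state on $C(G_q)$, and let $S$ be the smallest subset of $I$ with $\mu\in\sM_S$. Then there are $C>0$ and $\vartheta<1$ such that
\[
\|\mu^{\star n}-\mu^{\star n}\star h_S\|\le C\vartheta^n,\qquad n\ge1.
\]
In particular, if $G$ is semisimple and $\mu$ is not concentrated on a proper Levi subgroup $L_{S,q}$, then $\mu^{\star n}$ converges to the Haar state exponentially fast in norm.
\end{theorem}

\begin{proof}
Replacing $G$ by $L_S$, we may assume that $S=I$. Put $y=\mu-\mu\star h_I$. As $h_I$ is a central idempotent, $y^{\star n}=\mu^{\star n}-\mu^{\star n}\star h_I$. So $\spr(y)\le1$, and we have to exclude equality.

For $S'\subsetneq I$ the functional $r_{S'}y=r_{S'}\mu$ has norm less than $1$, since $\mu$ is a state which does not lie in $\sM_{S'}$. Moreover $y_{I,0}=0$, and $y_{I,\lambda}=\mu_{I,\lambda}$ for $\lambda\ne0$. Assume that $\spr(y)=1$. By Theorem \ref{simple} there are then $\lambda\in\Lambda_I\setminus\{0\}$, a character $\omega$ of $\sR_I$ and a unit vector $v\in V^{I,\lambda}$ such that
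\[
\omega(\mu_{I,\lambda})v=\zeta v,\qquad|\zeta|=1 .
\]

We regard $\omega$ as an element of $C(T/T_I)^{**}\subset C(G_q)^{**}$. It is a central contraction, and $\omega(\mu_{I,\lambda})=\mu(u^{I,\lambda}\omega)$, where $\mu$ is extended normally. Characters of $\sR_I$ are the elements of $C(T/T_I)^{**}$ which take the value $1$ at the unit of $\sR_I$ and satisfy $\Delta(\omega)=\omega\otimes\omega$, for the normal extension of $\Delta$ with values in $C(T/T_I)^{**}\bar\otimes\,C(T/T_I)^{**}$. So they are closed under products. In particular $\chi\omega^n$ is a character of $\sR_I$ for all $\chi\in Y_I$ and $n\geq1$.

Let $\varpi$ be the GNS representation of $\mu$, with cyclic vector $\xi$. The contraction $U=(\id\otimes\varpi)(u^{I,\lambda}\omega)$ satisfies $\langle U(v\otimes\xi),v\otimes\xi\rangle=\zeta$. By the equality case of the Cauchy--Schwarz inequality, $U(v\otimes\xi)=\zeta\,v\otimes\xi$. Apply the product $U_{1,n+1}\cdots U_{n,n+1}$ to $v^{\otimes n}\otimes\xi$. As $\omega$ is central, we get
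\[
\mu\big((u^{I,\lambda})^{\otimes n}\omega^n\big)v^{\otimes n}=\zeta^nv^{\otimes n}.
\]
Projecting onto $V^{I,n\lambda}$ and using Lemma \ref{cartan}, we see that $\zeta^n$ is an eigenvalue of $\mu(u^{I,n\lambda}\omega^n)$. Write $n\lambda=\lambda_n+\chi_n$ with $\lambda_n\in\Lambda_I$ and $\chi_n\in Y_I$. The last matrix is then the value of the character $\chi_n\omega^n$ on $\mu_{I,\lambda_n}$, so $\spr(\mu_{I,\lambda_n})\ge1$.

The restriction of $\lambda$ to the torus $T_I$ is non-trivial, so the $\lambda_n$ are pairwise distinct. On the other hand, Lemma \ref{finite} with $x=\mu$ and $c=1$ shows that $\spr(\mu_{I,\lambda'})<1$ for all but finitely many $\lambda'\in\Lambda_I$. This contradiction ends the proof.
\end{proof}

The following consequence is due to Franz, Skalski and Tomatsu \cite{FST} for $U_q(2)$, $SU_q(2)$ and $SO_q(3)$. The quantum subgroups of the last two were found by Podle\'s \cite{Pod}.

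\begin{corollary}\label{states}
The idempotent states on $G_q$ are the Haar states of the quantum subgroups $H_{S,A}$, and every quantum subgroup of $G_q$ is one of the $H_{S,A}$.
\end{corollary}

\begin{proof}
Let $\phi$ be an idempotent state. By Theorem \ref{walk}, $\phi=\phi\star h_S\in\sB_{S,0}$ for some $S$. The symbol $\phi_{S,0}$ is the restriction of $\phi$ to $C(T/T_S)$. It is an idempotent probability measure, hence equal to some $h_{A/T_S}$ by \cite{KI}. Lemma \ref{blocks} gives $\phi=p_{S,A,0}$, which is the Haar state of $H_{S,A}$. Finally, the Haar state of a quantum subgroup determines its fixed vectors in all representations of $G_q$, and so determines the subgroup by Tannaka--Krein duality.
\end{proof}

\section{Idempotent functionals on $SU_q(2)$, $SO_q(3)$, $U_q(2)$ and $SU_q(3)$}

\subsection{The quantum groups $SU_q(2)$ and $SO_q(3)$}
Let $u^{(s)}$, $s\in\frac12\mathbb Z_+$, be the irreducible representation of $SU_q(2)$ with the weights $\Omega_s=\{-2s,-2s+2,\dots,2s\}$. To an idempotent $\phi$ we attach the set $E\subset\mathbb Z$ on which the Fourier coefficients of the measure $r_\emptyset\phi\in M(\TT)$ equal $1$, and the function $d(s)=\rank\phi(u^{(s)})$.

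\begin{theorem}\label{su2}
The map $\phi\mapsto(E,d)$ is a bijection from the set of similarity classes of idempotents in $M(SU_q(2))$ onto the set of pairs with the following properties.
\begin{enumerate}
\item $E\subset\mathbb Z$ differs from a periodic set by a finite set.
\item $d(s)\in\{0,1,\dots,2s+1\}$ for all $s\in\frac12\mathbb Z_+$.
\item $d(s)=|E\cap\Omega_s|$ for all but finitely many $s$.
\end{enumerate}
The same holds for $SO_q(3)$, with $s\in\mathbb Z_+$ and $E\subset2\mathbb Z$.
\end{theorem}

\begin{proof}
The only symbols are $r_\emptyset\phi$, which lies in a commutative algebra, and the complex matrices $\phi(u^{(s)})$. By Theorem \ref{main}(3), the pair $(E,d)$ is a complete invariant. By Theorem \ref{cohen}, the sets in (1) are exactly those which come from idempotent measures on the circle. Such a measure is itself an idempotent on the quantum group, and it has rank $|E\cap\Omega_s|$ in $u^{(s)}$. Applying Theorem \ref{main}(4) to it, with $S=I$, we see that (2) and (3) are necessary and sufficient.
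\end{proof}

Thus every idempotent on $SU_q(2)$ is similar to the sum of an idempotent measure on the circle and a functional with finitely many non-zero Fourier coefficients. In particular there are only countably many similarity classes.

\subsection{The quantum group $U_q(2)$}
Here $T=\TT^2$, and the determinant identifies $T/T_I$ with $\TT$. The symbols of $\phi$ are a measure on $\TT^2$ and one matrix in $M_{2s+1}(M(\TT))$ for each $s\in\frac12\mathbb Z_+$. By Theorem \ref{main}(3) and (4), every idempotent is similar to one obtained from an idempotent measure on $\TT^2$ by replacing finitely many of these matrices with arbitrary idempotent matrices.

\subsection{The quantum group $SU_q(3)$}
In higher rank the contributions of different Levi subgroups do not commute. Let $h_1,h_2$ be the Haar states of the two standard copies of $SU_q(2)$ in $SU_q(3)$, let $h$ be the Haar state of $SU_q(3)$, and put $x=h_1+h_2-h\in\sZ$. For $S\ne I$ the function $d_x(S,\cdot)$ takes only the values $0$ and $1$. The number $d_x(I,\nu)$ is the dimension of the sum of the subspaces of $V^{I,\nu}$ fixed by the two copies, because their intersection is the subspace fixed by $SU_q(3)$. By Theorem \ref{main}(2) there is an idempotent $\phi$ with $\phi-x\in[\sM,\sM]$.

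However,
\[
x\star x-x=h_1\star h_2+h_2\star h_1-2h\ne0,
\]
since the three terms are non-zero and lie in $\sC_{s_1s_2}$, $\sC_{s_2s_1}$ and $\sC_{s_1s_2s_1}$ respectively. Similar idempotents are equal modulo commutators, so by the uniqueness in Theorem \ref{main}(1) no idempotent similar to $\phi$ belongs to $\sZ$. The commutators in \eqref{intro} therefore cannot be removed, even after passing to a similar idempotent.

\end{document}
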